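\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\OO{{\mathcal O}}
\newcommand\UU{{\mathcal U}}
\newcommand\FF{{\mathcal F}}
\newcommand\ns{{\mathrm{ns}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\dist{dist}

\title{Bounding integral points on $X_\ns^+(p)$ without Baker's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bajolet, Bilu and Matschke proved that the integral points on $X_\ns^+(p)$ are CM points for $11\le p\le 97$, by combining a height bound with a large computer search. We replace the first ingredient by a short argument that quotes no estimate for linear forms in logarithms. It gives $\log|j(P)|<10^{10}p^4\log p$ for every prime $p\ge 11$, where the previous general bound was exponential in~$p$. We reduce the second ingredient to a loop in one real variable. That loop has not been run, so we simplify part of the proof but do not give a complete new proof of the theorem.
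\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Serre's uniformity problem leads to the study of rational points on the modular curves attached to maximal subgroups of $\GL_2(\F_p)$. Mazur~\cite{Ma} treated the Borel subgroups, and Bilu, Parent and Rebolledo~\cite{BP,BPR} the normalizers of split Cartan subgroups. For the curve $X_\ns^+(p)$, attached to the normalizer of a non-split Cartan subgroup, quadratic Chabauty has now determined the rational points when $13\le p\le 31$, see \cite{B13,B17,BMV,HLLMP}.

A point $P\in X_\ns^+(p)(\Q)$ is called \textsl{integral} if $j(P)\in\Z$. Schoof and Tzanakis~\cite{ST} found the integral points for $p=11$. Bajolet, Bilu and Matschke~\cite{BBM} went much further.

\begin{theorem}[\cite{BBM}]
\label{tbbm}
For every prime $p$ with $11\le p\le 97$, all integral points on $X_\ns^+(p)$ are CM points.
\end{theorem}

Their proof has two halves. The first is the estimate of Bajolet and Sha~\cite{BS}: if $e\ge3$ divides $(p-1)/2$, then every integral point satisfies
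\begin{equation}
\label{ebs}
\log|j(P)|<30^{e+5}e^{-2e+4.5}p^{6e+5}(\log p)^2 .
\end{equation}
It follows the method of~\cite{Bi} and rests on Matveev's version of Baker's inequality. The second half is a search below this bound. It uses Baker--Davenport reduction, coverings by ellipsoids and lattice point enumeration, and it took nearly 16 CPU years.

Our main result replaces the first half.

\begin{theorem}
\label{tmain}
Let $p\ge 11$ be a prime and $P$ an integral point on $X_\ns^+(p)$. Then
$$
\log|j(P)|<10^{10}p^4\log p .
$$
\end{theorem}

For $p\le 97$ the right-hand side is below $5\cdot10^{18}$, whereas~\eqref{ebs} exceeds $10^{425}$ for $p=83$. We know of no earlier bound that is polynomial in~$p$ for all~$p$. Such bounds exist under Runge's condition (see Zywina~\cite{Zy}), but that condition fails here. The proof needs only classical properties of Siegel functions and cyclotomic units. It uses no result of~\cite{BBM} or~\cite{BS}, and its transcendence argument is given in full.

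For the second half, we prove the correctness of a search that uses neither ellipsoids nor lattice point enumeration. \textbf{We have not carried out this search. The present article therefore falls short of a new proof of Theorem~\ref{tbbm}:} the exclusion of non-CM points below our bound still depends on the published computations.

The new observation is the following. The usual argument extracts from a large integral point one small linear form in the logarithms of $d=(p-1)/2$ cyclotomic numbers. But the leading coefficients of the modular units at a cusp are products of the same $d$ numbers. The point therefore supplies $d-2$ independent small forms in the same $d$ logarithms. So the vector of logarithms lies very near a rational \textsl{plane}, and a determinant in two variables rules this out, however large $d$ is.

The other ideas are borrowed. The units are those of Kubert and Lang~\cite{KL}, used as in \cite{BS,BBM}, and~\eqref{eprin} below is a form of the ``principal relation'' of~\cite{BBM}. It is known that simultaneous linear forms admit better estimates than a single one, see Loxton~\cite{Lo} and Gaudron~\cite{Ga}. Section~\ref{sdet} is Schneider's method with Laurent's interpolation determinants \cite{Lau,Wal}, and its non-vanishing argument adapts Nesterenko's zero lemma from~\cite{LMN}.

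\subsection{Plan of the article}

Section~\ref{ssiegel} lists the facts on Siegel functions that we quote. In Section~\ref{sunits} we expand the modular units at a cusp, and in Section~\ref{sprin} we produce the rational plane. Section~\ref{sdet}, which does not involve modular curves, bounds the distance to such a plane from below. Theorem~\ref{tmain} follows in Section~\ref{sbound}. Section~\ref{ssieve} describes the finite verification that remains.

\subsection{Notation and conventions}

\paragraph{Cyclotomic numbers.}
Throughout, $p\ge11$ is prime and
$$
d=(p-1)/2,\qquad \zeta=e^{2\pi i/p},\qquad K=\Q(\zeta+\zeta^{-1}),\qquad \Delta=\F_p^\times/\{\pm1\}.
$$
For $c\in\Delta$, let $\sigma_c$ be the automorphism of~$K$ induced by $\zeta\mapsto\zeta^c$. Put
$$
\alpha_b=|1-\zeta^b|^2\in\OO_K,\qquad \lambda_b=\log\alpha_b,\qquad \lambda=(\lambda_b)_{b\in\Delta}.
$$
The $d$ numbers $\alpha_b$ are multiplicatively independent \cite[Section~8.1]{Was}. They satisfy $\sigma_c\alpha_b=\alpha_{bc}$, $\prod_b\alpha_b=p$ and $16/p^2\le\alpha_b<4$. Hence
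\begin{equation}
\label{elambda}
\|\lambda\|_\infty\le d-1,\qquad \|\lambda\|_1\le 2d\log 4<3d .
\end{equation}

\paragraph{Vectors.}
We write $\one=(1,\ldots,1)\in\R^\Delta$. For $f\in\C^\Delta$ and a character $\chi$ of~$\Delta$, put
$$
\widehat f(\chi)=\sum_c\chi(c)f_c,\qquad (\Pi f)_c=\sum_{b\in\Delta,\ b^2=c}f_b .
$$
Squaring on $\Delta$ is at most two-to-one, so $\|\Pi f\|_1\le\|f\|_1$ and $\|\Pi f\|_2\le\sqrt2\,\|f\|_2$.

\section{Siegel functions}
\label{ssiegel}

For $\tau$ in the upper half-plane put
$$
w=e^{2\pi i\tau/p},\qquad t=-\log|w|,
$$
and let $w^s=e^{2\pi is\tau/p}$ for rational~$s$. Represent a non-zero $a=(x,y)\in\F_p^2$ by integers $0\le x,y<p$. The associated Siegel function is
\begin{equation}
\label{eprod}
g_a(\tau)=-e^{\pi iy(x-p)/p^2}\,w^{pB_2(x/p)/2}\,(1-w^x\zeta^y)\prod_{k\ge1}(1-w^{kp+x}\zeta^y)(1-w^{kp-x}\zeta^{-y}),
\end{equation}
where $B_2(s)=s^2-s+1/6$.

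Let $\FF_p$ be the field of modular functions of level~$p$ with Fourier coefficients in $\Q(\zeta)$. It is Galois over $\Q(j)$ with group $\GL_2(\F_p)/\{\pm1\}$. A matrix $\gamma$ sends $\zeta$ to $\zeta^{\det\gamma}$, and $\iota=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acts by complex conjugation on the Fourier coefficients \cite[Chapter~6]{La}. The following facts are in \cite[Chapters~2 and~3]{KL}. The third is needed only in Section~\ref{ssieve}.

\begin{proposition}
\label{pkl}
\begin{enumerate}
\item
The functions $u_a=g_a^{12p}$ lie in $\FF_p$. They satisfy $u_{-a}=u_a$ and $u_a^\gamma=u_{a\gamma}$ for $\gamma\in\GL_2(\F_p)$.
\item
Both $g_a$ and $g_a^{-1}$ are integral over $\Z[1/p,j]$.
\item
Let $m_a$ be integers with $\sum m_a=0$, such that $\sum m_af(a)=0$ for every quadratic form $f$ over $\F_p$. Then $\prod g_a^{m_a}$ is invariant under $\Gamma(p)$.
\end{enumerate}
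\end{proposition}

\section{Units on $X_\ns^+(p)$}
\label{sunits}

\subsection{Values at integral points}

Let $Q$ be an anisotropic quadratic form on $\F_p^2$ with $Q(0,1)=1$. It is the norm form for a suitable identification of $\F_p^2$ with $\F_{p^2}$. Let $G$ be the group of matrices $\gamma$ such that $Q(a\gamma)=\pm\det\gamma\cdot Q(a)$ for all~$a$, with a sign depending only on~$\gamma$. As $Q$ varies, $G$ runs through the normalizers of the non-split Cartan subgroups. The function field of $X=X_\ns^+(p)$ over~$\Q$ is the fixed field of~$G$ in~$\FF_p$.

Let $P$ be an integral point, and choose any $\tau$ with $j(\tau)=j(P)$. After conjugating $G$ by an element of $\SL_2(\Z)$, which changes~$Q$, we may assume that $P$ is the image of~$\tau$. We then say that $(\tau,Q)$ \textsl{represents}~$P$.

For $c\in\Delta$ put
$$
\OO_c=\{a\in\F_p^2:Q(a)=\pm c\},\qquad U_c=\prod_{a\in\OO_c}u_a,\qquad F_c=\frac{\log|U_c(\tau)|}{12p}=\sum_{a\in\OO_c}\log|g_a(\tau)| .
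$$
Let $\UU=\OO_K[1/p]^\times/\{\pm1\}$. Only one prime of~$K$ lies above~$p$, so $\UU$ is free of rank~$d$. For $u\in\UU$ write $\Log u=(\log|\sigma_cu|)_{c\in\Delta}$.

\begin{lemma}
\label{lvalues}
If $(\tau,Q)$ represents an integral point, then $U_c(\tau)\in\OO_K[1/p]^\times$ and $\sigma_bU_c(\tau)=U_{bc}(\tau)$.
\end{lemma}

\begin{proof}
For $\gamma\in G$ we have $U_c^\gamma=U_{c\det\gamma}$. Hence $U_c\in K(X)$, and $\sigma_b$, acting on the constants of $K(X)$, sends $U_c$ to $U_{bc}$. Evaluate at the rational point and apply Proposition~\ref{pkl}(2).
\end{proof}

\begin{lemma}
\label{lcovol}
The map $\Log$ embeds $\UU$ in $\R^\Delta$ as a lattice of covolume at least $d^{-d}$.
\end{lemma}

\begin{proof}
Suppose that $\|\Log u\|_\infty<1/d$. The absolute value of the norm of~$u$ is a power of~$p$ between $e^{-1}$ and~$e$, so $u$ is a unit. All conjugates of the algebraic integer $u^2-1$ have absolute value below $e^{2/d}-1<1$, so $u=\pm1$. Thus $\Log$ is injective with discrete image, and Minkowski's convex body theorem gives the estimate.
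\end{proof}

\subsection{An approximate formula}

Since $\OO_c=-\OO_c$ and $Q(0,y)=y^2$, the product~\eqref{eprod} gives the identity of vectors
\begin{equation}
\label{eexp}
F=-tn+\Pi\lambda+E,
\end{equation}
where
$$
n_c=\frac p2\sum_{(x,y)\in\OO_c}B_2(x/p),\qquad
E_c=2\sum_{x=1}^\infty\ \sum_{\substack{y\in\F_p\\ Q(x,y)=\pm c}}\log|1-w^x\zeta^y| .
$$

\begin{proposition}
\label{pexp}
\begin{enumerate}
\item
We have $12pn\in\Z^\Delta$ and $\|n\|_1\le(p^3-p)/12$.
\item
If $t\ge2$ then $\|E\|_1\le3pe^{-t}$.
\item
We have $\sum_cF_c=\log p$.
\item
For every non-trivial character $\chi$ of $\Delta$ we have $|\widehat n(\chi)|\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item~1 holds because $6p^2B_2(x/p)\in\Z$ and $|B_2|\le1/6$ on $[0,1]$. For item~2,
$$
\|E\|_1\le2p\sum_{x\ge1}\frac{e^{-xt}}{1-e^{-t}}=\frac{2pe^{-t}}{(1-e^{-t})^2}\le 3pe^{-t}.
$$

The identity $\sum_{x=0}^{p-1}B_2(x/p)=1/(6p)$ gives $\sum_cn_c=0$. The identity $\prod_y(1-w^x\zeta^y)=1-w^{px}$ gives
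$$
\sum_cE_c=2\sum_{x\ge1}\log|1-w^{px}|-2\sum_{x\ge1,\ p\mid x}\log|1-w^x|=0 .
$$
As $\sum_b\lambda_b=\log p$, item~3 follows.

Finally, $B_2(s)=\pi^{-2}\sum_{k\ge1}k^{-2}\cos2\pi ks$ on $[0,1]$, so that
$$
\widehat n(\chi)=\frac p{2\pi^2}\sum_{k\ge1}\frac{W_k}{k^2},\qquad W_k=\sum_{(x,y)\ne(0,0)}\chi(Q(x,y))\,\zeta^{kx}.
$$
Here $W_k$ is a Gauss sum for the non-trivial character $\chi\circ Q$ of $\F_{p^2}^\times$. It vanishes if $p\mid k$ and has absolute value~$p$ otherwise. The term $k=1$ outweighs the others:
$$
|\widehat n(\chi)|\ge\frac{p^2}{2\pi^2}\Bigl(2-\frac{\pi^2}6\Bigr)>2 .
$$
This proves item~4.
\end{proof}

\section{The principal relation}
\label{sprin}

The columns of the symmetric matrix $\Lambda=(\lambda_{bc})_{b,c\in\Delta}$ are the vectors $\Log\alpha_b$, so $\Lambda$ is invertible by Lemma~\ref{lcovol}. Put $\theta=\Lambda^{-1}F$, that is, $F_c=\sum_b\theta_b\lambda_{bc}$. If $(\tau,Q)$ represents an integral point, Lemma~\ref{lvalues} turns this into
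\begin{equation}
\label{eprin}
\Log U_c(\tau)=12p\sum_b\theta_b\Log\alpha_{bc}\qquad(c\in\Delta).
\end{equation}
In~\cite{BBM} the analogue of~\eqref{eexp} is solved for the exponents~$\theta$. We solve it for~$\lambda$ instead.

\begin{proposition}
\label{pplane}
Suppose that $(\tau,Q)$ represents an integral point and that $t\ge p^3$. Then there exist $\nu,\nu'\in\Z^\Delta$ and $\beta,\beta'\in\R$ with
$$
\|\nu\|_\infty,\ \|\nu'\|_\infty\le p^3(dp^4t)^d,\qquad \|\lambda-\beta\nu-\beta'\nu'\|_\infty\le3pe^{-t}.
$$
\end{proposition}

\begin{proof}
Define an operator $\Theta$ on $\C^\Delta$ by $(\Theta f)_c=\sum_b(\theta_b+1)f_{bc}$. Then $\Theta\lambda=F+(\log p)\one$. With $A=\Theta-\Pi$, identity~\eqref{eexp} becomes
\begin{equation}
\label{eA}
A\lambda=-tn+(\log p)\one+E .
\end{equation}

We first invert~$A$. Since $\Theta$ is a convolution operator, there are numbers $\mu_\chi$ such that $\widehat{\Theta f}(\chi)=\mu_\chi\widehat f(\chi)$ for all~$f$. Take $f=\lambda$. For the trivial character, Proposition~\ref{pexp}(3) gives $\mu_\chi=d+1$. For the other characters, \eqref{elambda}, \eqref{eexp} and Proposition~\ref{pexp} give
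$$
3d\,|\mu_\chi|\ge|\widehat F(\chi)|\ge2t-3d-1 .
$$
So $|\mu_\chi|\ge3$ in all cases. By Parseval's identity,
\begin{equation}
\label{einv}
\|Af\|_2\ge(3-\sqrt2)\|f\|_2\ge\|f\|_2\qquad(f\in\C^\Delta).
\end{equation}

Next we bound the denominator of $A^{-1}$. Consider the elements
$$
v_c=U_c(\tau)\,p^{12p}\prod_{b^2=c}\alpha_b^{-12p}\qquad(c\in\Delta)
$$
of~$\UU$. By~\eqref{eprin} we have $\Log v_c=12p\sum_bA_{c,b}\Log\alpha_b$. Hence the $v_c$ generate a subgroup of some finite index~$h$ in~$\UU$. Moreover,
$$
\|\Log v_c\|_1\le12p\bigl(\|F\|_1+d\log p+6d\bigr)\le(p^4-p^2)t+12p(9d+1+d\log p)\le p^4t .
$$
Hadamard's inequality and Lemma~\ref{lcovol} now give $h\le(dp^4t)^d$. Each $\alpha_b^h$ lies in the subgroup generated by the~$v_c$, which means that the matrix $h(12pA)^{-1}$ has integer entries.

It follows from Proposition~\ref{pexp}(1) that $\nu=hA^{-1}n$ and $\nu'=hA^{-1}\one$ lie in $\Z^\Delta$. By~\eqref{einv} their coordinates are at most $hp^3$ in absolute value. Applying $A^{-1}$ to~\eqref{eA}, we get
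$$
\lambda=-\frac th\,\nu+\frac{\log p}h\,\nu'+A^{-1}E,
$$
and $\|A^{-1}E\|_\infty\le\|E\|_2\le3pe^{-t}$.
\end{proof}

\section{An interpolation determinant}
\label{sdet}

In this section we show that $\lambda$ cannot be too near a rational plane.

\begin{proposition}
\label{pdet}
Let $T\ge3$ be real, let $R,L$ be positive integers, and put $D=160dR$ and $M=DL$. Assume that
\begin{equation}
\label{ehyp}
L\ge18d\log(3RT),\qquad \binom{R+d}d>M^2 .
\end{equation}
Then for all $\nu,\nu'\in\Z^\Delta$ with $\|\nu\|_\infty,\|\nu'\|_\infty\le T$ and all $\beta,\beta'\in\R$ we have
$$
\|\lambda-\beta\nu-\beta'\nu'\|_\infty>e^{-M/4}.
$$
\end{proposition}

We need a lemma on plane curves.

\begin{lemma}
\label{lbez}
Let $Y\subset\C^2$ be a finite set of more than $M^2$ points, at most $M$ of which lie on any line. Then no non-zero polynomial of degree at most~$M$ vanishes on $Y+Y$.
\end{lemma}

\begin{proof}
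Suppose that $f$ does. Then all the translates $f(\,\cdot+y)$, $y\in Y$, vanish on~$Y$. If they had no common factor, a generic linear combination of them would be coprime to the first one, and B\'ezout's theorem would give $|Y|\le M^2$. So they all vanish on some irreducible curve~$C$.

Each curve $C+y$ is then one of the at most $M$ components of $f=0$. Hence more than $M$ points $y$ give the same curve, and $C$ is stable under translation by their differences. An irreducible curve stable under a non-zero translation meets a line of that direction infinitely often, so it equals that line. These points $y$ are therefore collinear, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdet}]
Suppose that $\varepsilon=\|\lambda-\beta\nu-\beta'\nu'\|_\infty\le e^{-M/4}=e^{-40dRL}$. Note that $L\ge160$ by~\eqref{ehyp}. For $m\in\Z_{\ge0}^\Delta$ put
$$
|m|=\sum_bm_b,\quad \alpha^m=\prod_b\alpha_b^{m_b},\quad \xi(m)=(m\cdot\nu,\ m\cdot\nu')\in\Z^2,\quad z(m)=\beta\xi_1(m)+\beta'\xi_2(m).
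$$
All conjugates of $\alpha^m$ lie in $(0,4^{|m|}]$. Using~\eqref{elambda}, we also have
\begin{equation}
\label{ez}
|\log\alpha^m-z(m)|\le|m|\varepsilon,\qquad |\log\alpha^m|\le d|m|,\qquad |z(m)|\le d|m| .
\end{equation}

\paragraph{Choice of points.}
The set $S=\{m:|m|\le R\}$ has $\binom{R+d}d>M^2$ elements, and $\xi$ is injective on it. Indeed, if $\xi(m)=\xi(m')$ with $m\ne m'$, then $|\alpha^m-\alpha^{m'}|\le2R4^R\varepsilon$ by~\eqref{ez}. The non-zero algebraic integer $\alpha^m-\alpha^{m'}$ would then have norm at most $2R4^{dR}\varepsilon<1$ in absolute value.

We distinguish two cases.
\begin{itemize}
\item
Some line contains more than $M$ points of $\xi(S)$. Put $r=1$, and let $S_1=S_2$ be the set of $m\in S$ with $\xi(m)$ on this line. After exchanging $(\beta,\nu)$ and $(\beta',\nu')$ if necessary, the first coordinate is injective on the line.
\item
No such line exists. Put $r=2$, $S_1=S$ and $S_2=S+S$.
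\end{itemize}
Let $\mathcal P$ be the ring of real polynomials on $\R^2$ that involve only the first $r$ coordinates. In both cases $|S_1|\ge L$, and
\begin{equation}
\label{ezero}
\text{no non-zero $f\in\mathcal P$ of degree at most $M$ vanishes on $\xi(S_2)$.}
\end{equation}
For $r=1$ this follows by counting roots, and for $r=2$ it is Lemma~\ref{lbez}.

\paragraph{A non-zero determinant.}
Consider the functions
\begin{equation}
\label{efun}
m\longmapsto\phi(\xi(m))\,\alpha^{lm}\qquad(m\in S_1+S_2),
\end{equation}
where $\phi\in\mathcal P$ is a monomial of degree less than~$D$, and $0\le l<L$. Their number $N$ is $DL$ or $D(D+1)L/2$, so that
$$
D^{r-1}M/2\le N\le D^2L .
$$

We claim that they are linearly independent. If not, we have a relation
$$
\sum_{k=1}^sf_k(\xi(m))\,\alpha^{l_km}=0\qquad(m\in S_1+S_2),
$$
with $1\le s\le L$, distinct exponents $l_k$, and non-zero $f_k\in\mathcal P$ of degree less than~$D$. Pick distinct $m_1,\ldots,m_s\in S_1$ and define $f\in\mathcal P$ by
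$$
f(\mathbf x)=\det\bigl(f_k(\mathbf x+\xi(m_i))\,\alpha^{l_km_i}\bigr)_{1\le i,k\le s}.
$$
The numbers $\alpha^{m_i}$ are distinct and positive, so $\det(\alpha^{l_km_i})\ne0$ by Descartes' rule of signs. The leading form of~$f$ is this determinant times the product of the leading forms of the~$f_k$. Thus $f\ne0$ and $\deg f<M$. But for $m\in S_2$ the matrix defining $f(\xi(m))$ annihilates the vector $(\alpha^{l_km})_k$, so $f(\xi(m))=0$. This contradicts~\eqref{ezero} and proves the claim.

We may therefore evaluate the functions~\eqref{efun} at $N$ suitable points to get a square matrix, with one row for each function, whose determinant $\delta$ is not zero. Its entries lie in $\OO_K$. Since $|m|\le3R$ on $S_1+S_2$, all their conjugates are bounded in absolute value by
$$
H=(3RT)^D4^{3RL}.
$$
So every conjugate of $\delta$ has absolute value at most $(NH)^N$.

\paragraph{The determinant is small.}
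Put $Z=3dRL$ and $I=M/4-D$. Then $I\ge39dRL$, because $L\ge160$. For $m\in S_1+S_2$ and $0\le l<L$, the estimates~\eqref{ez} give
$$
\Bigl|\alpha^{lm}-\sum_{i<I}\frac{(lz(m))^i}{i!}\Bigr|\le Ze^Z\varepsilon+e^{-I}\sum_{i\ge I}\frac{(eZ)^i}{i!}\le e^{3Z-I}\le\rho,\qquad \rho:=e^{-30dRL}.
$$
Replace each $\alpha^{lm}$ by this truncated series. Our matrix becomes a sum $B+B'$, where the truncated matrix $B$ has entries bounded by $2H$, and $B'$ has entries bounded by $\rho H$.

The rank of $B$ is at most $D^{r-1}(D+I)$. If $r=1$, the set $\xi(S_1+S_2)$ lies on a line on which $z$ is an affine function of~$\xi_1$. The rows of~$B$ are then values of polynomials in $\xi_1$ of degree less than $D+I$. If $r=2$, choose linear coordinates $z_1,z_2$ on $\R^2$ such that $z$ is a multiple of~$z_1$. The rows are then values of polynomials of degree less than $D+I$ in~$z_1$ and less than $D$ in~$z_2$.

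Now $D^{r-1}(D+I)=D^{r-1}M/4\le N/2$. Expand $\det(B+B')$ by multilinearity in the rows. Of the $2^N$ terms, only those with at least $N/2$ rows from $B'$ can be non-zero. Hence
$$
|\delta|\le2^NN!\,(2H)^N\rho^{N/2}\le\bigl(4NH\rho^{1/2}\bigr)^N .
$$

\paragraph{Conclusion.}
The norm of $\delta$ is a non-zero integer, so $1\le4(NH)^d\rho^{1/2}$. Taking logarithms and dividing by~$d$, we obtain
$$
15RL\le\log(4N)+D\log(3RT)+3RL\log4 .
$$
By~\eqref{ehyp} we have $D\le D\log(3RT)\le9RL$. Hence also $4N\le324(RL)^3\le e^{RL}$, because $RL\ge160$. The right-hand side is thus at most $(1+9+4.2)RL$, a contradiction.
\end{proof}

\section{The upper bound}
\label{sbound}

We prove the following slightly more precise form of Theorem~\ref{tmain}.

\begin{theorem}
\label{tt}
If $(\tau,Q)$ represents an integral point, then $t<t_0:=5\cdot10^9p^3\log p$.
\end{theorem}

\begin{proof}
Suppose that $t\ge t_0$. We check~\eqref{ehyp} for
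$$
T=p^3(dp^4t)^d,\qquad R=\Bigl\lfloor\frac t{3000\,d^3\log t}\Bigr\rfloor,\qquad L=\lceil54d^2\log t\rceil .
$$
Since $p\ge11$, we have $\log t_0\le13\log p$. Together with $p>2d$ this gives $R\ge10^6$, and in particular $R\ge t/(4000\,d^3\log t)$.

We have $dp^4t\le t^{8/3}$ and $3Rp^3\le t$. Hence $\log(3RT)\le3d\log t$, and the first condition holds.

For the second condition, note that
$$
M=160dRL\le8800\,d^3R\log t\le3t .
$$
Also $(1+s)^8\le1+255s$ for $0\le s\le1$, whence $\bigl(i/(i-1)\bigr)^8\le1+R/i$ for $i\ge2$. As $d\ge5$, it follows that
$$
\binom{R+d}d=\prod_{i=1}^d\Bigl(1+\frac Ri\Bigr)\ge\frac{R^5}{120}\Bigl(\frac d5\Bigr)^8 .
$$
The last quantity exceeds $9t^2$ as soon as
$$
\frac{t^3}{(\log t)^5}>9\cdot120\cdot5^8\cdot4000^5\,d^7=4.32\cdot10^{26}d^7 .
$$
The left-hand side increases with~$t$ for $t\ge t_0$, so it is at least
$$
\frac{t_0^3}{(13\log p)^5}\ge3.3\cdot10^{23}\,p^7\Bigl(\frac p{\log p}\Bigr)^2\ge3.3\cdot10^{23}\cdot128d^7\cdot21>8\cdot10^{26}d^7 .
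$$
Thus~\eqref{ehyp} holds. Propositions~\ref{pplane} and~\ref{pdet} now give $3pe^{-t}>e^{-M/4}\ge e^{-3t/4}$. This means $t<4\log(3p)$, contradicting $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Represent $P$ by $(\tau,Q)$ with $\operatorname{Im}\tau\ge\sqrt3/2$. The Fourier coefficients of~$j$ are positive, so
$$
|w^pj(\tau)|\le e^{-\pi\sqrt3}j(i\sqrt3/2)<11 .
$$
Therefore $\log|j(P)|<pt_0+\log11<10^{10}p^4\log p$.
\end{proof}

\section{Sieving the remaining range}
\label{ssieve}

From now on $11\le p\le97$. By Miller~\cite{Mi}, the field $K$ has class number~$1$. Consequently $\Z[\zeta,1/p]^\times$ is generated by roots of unity and the numbers $1-\zeta^b$, see \cite[Proposition~1.5 and Theorem~8.2]{Was}.

\subsection{Integrality of the exponents}

The next proposition removes the factor $12p$ from~\eqref{eprin}. It plays the role of the ``economical units'' of~\cite{BBM} and, like them, comes from the quadratic relations of Kubert and Lang.

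\begin{proposition}
\label{pint}
If $(\tau,Q)$ represents an integral point, then $2(\theta_b-\theta_{b'})\in\Z$ for all $b,b'\in\Delta$.
\end{proposition}

\begin{proof}
Identify $\F_p^2$ with $\F_{p^2}$ so that $Q(a)=a^{p+1}$. Then $\OO_c$ is a coset of the subgroup of order $2(p+1)$ in $\F_{p^2}^\times$. Each of $a^2$, $a^{p+1}$, $a^{2p}$ sums to zero over such a coset, and hence so does every quadratic form. The same is then true over a set $\OO_c'$ of representatives for $\OO_c/\{\pm1\}$. By Proposition~\ref{pkl}(3) and~\eqref{eprod}, there is a root of unity $\omega$ such that
$$
V=\omega\prod_{a\in\OO_c'}g_a\prod_{a\in\OO_1'}g_a^{-1}\in\FF_p .
$$
The function $V^{24p}$ is a root of unity times $U_c/U_1$. So $G\cap\SL_2(\F_p)$ acts on~$V$ through a character with values in the $2p$-th roots of unity. This group has order $2(p+1)$, so it fixes~$V^2$. Hence $V^2\in\Q(\zeta)(X)$, and $V(\tau)^2\in\Z[\zeta,1/p]^\times$ by Proposition~\ref{pkl}(2).

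It follows that $|V(\tau)|^4=\prod_b\alpha_b^{m_b}$ with $m_b\in\Z$, so that $U_c(\tau)/U_1(\tau)=\pm\prod_b\alpha_b^{6pm_b}$. Comparison with~\eqref{eprin} gives $2(\theta_{b/c}-\theta_b)=m_b$.
\end{proof}

\subsection{A one-dimensional sieve}

A \textsl{branch} is a choice of a sign and of a quadratic non-residue $\Xi$ modulo~$p$. There are $p-1$ branches. On a branch we take
$$
Q=y^2-\Xi x^2,\qquad w=\pm e^{-t},
$$
with $t\ge2\pi/p$ for the plus sign and $t\ge\pi\sqrt3/p$ for the minus sign. Then $j$ and~$F$ become explicit real functions of~$t$.

\begin{lemma}
Every integral point with $j(P)\notin[0,1728]$ is represented on a branch.
\end{lemma}

\begin{proof}
Choose $\tau$ with real part~$0$ and imaginary part above~$1$ if $j(P)>1728$, and with real part $p/2$ and imaginary part above $\sqrt3/2$ if $j(P)<0$. Then $w$ has the required form. Choose $Q$ so that $(\tau,Q)$ represents~$P$.

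As $w$ is real, $\overline{f(\tau)}=f^\iota(\tau)$ for $f\in\FF_p$. As $P$ is rational, the two complex-valued places $f\mapsto f(\tau)$ and $f\mapsto f^\iota(\tau)$ agree on $\Q(X)$, so they differ by an element of~$G$. The Galois group of $\FF_p/\Q(j)$ acts freely on such places above $j\ne0,1728,\infty$. Hence $\iota\in G$, which means that $Q$ has no term in~$xy$.
\end{proof}

\begin{proposition}
\label{pskip}
Fix a branch and a parameter $t$ on it. Let $k\in\Z^\Delta$ be non-zero with $\sum_bk_b=0$, and put
$$
\kappa=2\Lambda^{-1}k,\qquad
\ell=\frac{\dist(\kappa\cdot F(t),\Z)}{|\kappa\cdot n|+2p\|\kappa\|_\infty e^{-t}(1-e^{-t})^{-3}} .
$$
Then no parameter in $[t,t+\ell)$ represents an integral point on this branch.
\end{proposition}

\begin{proof}
At an integral point, $\kappa\cdot F=2k\cdot\theta$ is an integer by Proposition~\ref{pint}. For $s\ge t$ we have
$$
\|E'(s)\|_1\le2p\sum_{x\ge1}\frac{xe^{-xt}}{1-e^{-t}}=\frac{2pe^{-t}}{(1-e^{-t})^3}.
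$$
By~\eqref{eexp}, the denominator of $\ell$ therefore bounds the derivative of $\kappa\cdot F$ on $[t,\infty)$. Apply the mean value theorem.
\end{proof}

The search is now as follows. On each branch, start at the smallest~$t$ and repeat these steps until $t\ge t_0$.
\begin{enumerate}
\item
For one or more vectors~$k$, compute a rigorous lower bound for~$\ell$.
\item
If the best lower bound exceeds $e^{-pt}$, add it to~$t$.
\item
Otherwise, record the integer values taken by~$j$ on $[t,t+e^{-pt}]$, and add $e^{-pt}$ to~$t$.
\end{enumerate}
Every step has length at least $e^{-pt_0}$, so the loop terminates. By Theorem~\ref{tt} and the two results above, the $j$-invariant of every integral point is either recorded or belongs to $\{0,1,\ldots,1728\}$.

\begin{remark}
The choice of $k$ does not affect correctness. For large~$t$ one should use continued fractions to make $|\kappa\cdot n|$ small, and Proposition~\ref{pskip} then becomes the reduction of Baker and Davenport~\cite{BD}. An early version of~\cite{BBM} also worked one coordinate at a time, by solving for the parameters at which that coordinate is an integer. We make no claim about the running time of our loop.
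\end{remark}

\subsection{Extra search}

Let $j$ be a non-CM value left by the sieve, and take an elliptic curve over~$\Q$ with this invariant. In the normalizer of a non-split Cartan subgroup, an element outside the Cartan subgroup has trace~$0$, and an element inside it has no two distinct eigenvalues in~$\F_p$. So $j$ is excluded by any prime $q\ne p$ of good reduction whose Frobenius trace $a_q$ satisfies
$$
a_q\not\equiv0\pmod p,\qquad\Bigl(\frac{a_q^2-4q}p\Bigr)=1 .
$$

To prove Theorem~\ref{tbbm} by this route, one must still run the loop for the 21 primes concerned and exclude each remaining non-CM value, by this test or by computing the Galois image. That finite computation is the part not done here.

\end{document}
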